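\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}\newcommand{\KK}{\mathbb K}\newcommand{\kk}{\Bbbk}
\newcommand{\VV}{\mathbb V}\newcommand{\hV}{\widehat{\mathbb V}}
\newcommand{\TT}{\mathcal T}\newcommand{\Cc}{\mathcal C}\newcommand{\UU}{\mathcal U}
\newcommand{\OO}{\mathcal O}\newcommand{\MM}{\mathcal M}\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}\newcommand{\Ss}{\mathcal S}\newcommand{\FF}{\mathcal F}
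\newcommand{\AAA}{\mathcal A}\newcommand{\HH}{\ddot{\mathcal H}}
\newcommand{\SHH}{\mathcal S\ddot{\mathcal H}}
\newcommand{\oM}{\overline{\mathcal M}}\newcommand{\oN}{\overline{\mathcal N}}
\newcommand{\X}{\mathbf X}\newcommand{\D}{\mathbf D}\newcommand{\K}{\mathbf K}
\newcommand{\Lm}{\mathbf L}\newcommand{\Y}{\mathbf Y}\newcommand{\G}{\mathbf G}
\newcommand{\x}{\mathbf x}\newcommand{\dd}{\mathbf d}
\newcommand{\hX}{\widehat{\mathbf X}}\newcommand{\hD}{\widehat{\mathbf D}}
\newcommand{\hb}{\hat b}\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\rad}{\mathfrak{rad}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{The cyclotomic Harish-Chandra isomorphism at all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
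We prove that the spherical cyclotomic double affine Hecke algebra of Braverman--Etingof--Finkelberg is isomorphic to the quantized multiplicative quiver variety of the framed cyclic quiver for all values of $(Z,q,t)$, roots of unity included, and over every commutative ring.
Wen proved this when $q$ is an indeterminate and $t$ is either a second indeterminate or a large power of $q$.
Along the way, we show that this Hamiltonian reduction is flat and commutes with arbitrary base change.
\end{abstract}

\maketitle

\section{Introduction}
The spherical rational Cherednik algebra of $\Sigma_n\wr\ZZ/\ell\ZZ$ is a quantum Hamiltonian reduction of differential operators on a framed cyclic quiver.
This theorem of Oblomkov \cite{Ob2} and Gordon \cite{Go} holds for every value of the parameters.
That matters for applications, because phenomena such as finite-dimensional modules occur only at special parameters.

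Braverman--Etingof--Finkelberg \cite{BEF} introduced a $q$-deformation, the \emph{cyclotomic double affine Hecke algebra} (DAHA), with parameters $Z=(Z_1,\dots,Z_\ell)$, $q$ and $t$.
They conjectured that its spherical subalgebra is a \emph{quantized multiplicative quiver variety} in the sense of Jordan \cite{J}, and they proved the classical statement, at $q=1$, for generic $(Z,t)$.
Wen \cite{W2} proved the conjecture over $\CC(q,t)$, and over $\CC(q)$ when $t=q^k$ with $k>2n\ell$.
For the ordinary DAHA of $GL_n$, the analogous isomorphism was established at $q=1$ \cite{Ob1}, at roots of unity of large order \cite{VV}, formally \cite{J}, for $n=2$ \cite{BJ}, at $t=q$ \cite{GJV}, and generically \cite{W1}.

We remove all restrictions on the parameters and on the ground ring.

\begin{main}
Let $n,\ell\ge1$, let $\kk$ be any commutative ring, and let $q,t,Z_1,\dots,Z_\ell\in\kk^\times$ be arbitrary.
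The spherical cyclotomic DAHA $\SHH_\kk$ is isomorphic to the quantized multiplicative quiver variety $\AAA_\kk$ of the cyclic quiver with $\ell$ vertices of dimension $n$ and a one-dimensional framing.
All of these isomorphisms are base changes of a single one over $\ZZ[q^{\pm1},t^{\pm1},Z_1^{\pm1},\dots,Z_\ell^{\pm1}]$.
\end{main}

\noindent
The Hamiltonian reduction is taken with respect to Lusztig's divided power quantum group, as in \cite{VV,GJS}.
The spherical subalgebra is the endomorphism algebra of the module induced from the trivial representation of the finite Hecke algebra.
This is the usual $e\HH e$ whenever the symmetrizer $e$ exists.
At $q=1$, the theorem shows that the multiplicative quiver scheme itself is reduced and irreducible, for all parameters and in every characteristic.

The proof in \cite{W2} specializes to a few convenient points and applies Nakayama's lemma, which yields generic statements.
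We instead work over the universal ring and examine \emph{all} of its closed points.
At each of them $q$ is a root of unity, so the quantum Frobenius reduces questions of size to commutative algebra.
First, we absorb the framing into a rectangular quantum matrix, which makes all relations quadratic.
The Frobenius then shows that the moment map equations behave like a regular sequence, and good filtrations show that the reduction commutes with base change.
Next, we compute the radial parts of enough quantum traces to map an integral form of the spherical DAHA into the reduction.
In each filtered degree, this is a map between projective modules of equal rank.
A second use of the Frobenius shows that it is injective at every closed point.

Several ingredients come from earlier work.
Computing radial parts through the Etingof--Kirillov theorem \cite{EK} is an idea of Varagnolo--Vasserot \cite{VV}, developed in \cite{W1,W2}.
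Good filtrations and Frobenius centers are used for Hamiltonian reduction in \cite{VV,GJS}.
Our rectangular model quantizes a change of variables known for multiplicative quiver varieties; see \cite{Bo} and the appendix to \cite{BEF}.
The basis of monopole operators follows \cite{BFN}, and the dimension counts follow \cite{GG,Go}.
We use the definitions and PBW theorems of \cite{J,W2}, but not the isomorphism theorems proved there.

\subsection*{Notation}
We put $\LL=\ZZ[q^{\pm1},t^{\pm1},Z_1^{\pm1},\dots,Z_\ell^{\pm1}]$, with fraction field $\KK$, and $\zeta=q-q^{-1}$.
The letter $\kk$ denotes a commutative $\LL$-algebra.
A subscript $\kk$ means base change, except for algebras that we explicitly define over $\kk$.
The symbol $\doteq$ means equality up to a unit of $\LL$.
Vertices are indexed by $a\in\ZZ/\ell\ZZ$, and matrices with noncommuting entries are in boldface.

\section{Cyclotomic DAHA}

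\subsection{Difference operators}
Both sides of the isomorphism will be embedded in one ring of difference operators.

\subsubsection{Monopole operators}
Let $\mathcal Q$ be the localization of $\LL[y_1^{\pm1},\dots,y_n^{\pm1}]$ at all $y_i-q^{2s}y_j$ with $i\ne j$ and $s\in\ZZ$.
Set
\[
\TT=\bigoplus_{\lambda\in\ZZ^n}u^\lambda\mathcal Q,\qquad y_iu^\lambda=q^{2\lambda_i}u^\lambda y_i .
\]
For $I\subset\{1,\dots,n\}$, let $\epsilon_I\in\ZZ^n$ be its indicator vector.
Put
\[
A_I=\prod_{i\in I,\,j\notin I}\frac{t^2y_i-y_j}{y_i-y_j},\qquad p(z)=\prod_{a=1}^\ell(z-Z_a).
\]
For $0\le k\le n$ and homogeneous $f\in\LL[y]^{\Sigma_k\times\Sigma_{n-k}}$, the \emph{monopole operators} are
\begin{equation}\label{mono}
E_k^+[f]=\sum_{|I|=k}u^{\epsilon_I}A_I\,f(y_I;y_{I^c}),\qquad
E_k^-[f]=\sum_{|I|=k}u^{-\epsilon_I}A_{I^c}\,f(y_I;y_{I^c})\prod_{i\in I}p(y_i).
\end{equation}
We assign them the degree $k\ell+2\deg f$.

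\subsubsection{Products of monopole operators}
For $\lambda\in\ZZ^n$, let $|\lambda|=\sum|\lambda_i|$ and let $\Sigma_\lambda$ be its stabilizer.
Define $p_\lambda$ for all $\lambda$, and $c_\lambda$ for dominant $\lambda$, by
\[
p_\lambda=\prod_{i:\,\lambda_i<0}\ \prod_{s=0}^{-\lambda_i-1}p(q^{-2s}y_i),\qquad
c_\lambda=p_\lambda\prod_{i<j}\ \prod_{s=0}^{\lambda_i-\lambda_j-1}\frac{t^2q^{2s}y_i-y_j}{q^{2s}y_i-y_j}.
\]

\begin{lem}\label{Products}
Let $\lambda$ be dominant and let $f\in\LL[y]^{\Sigma_\lambda}$ be homogeneous.
There is a sum $m_{\lambda,f}$ of products of monopole operators, each of total degree $\ell|\lambda|+2\deg f$, such that $m_{\lambda,f}-u^\lambda c_\lambda f$ only involves $u^\mu$ with $\mu\ne\lambda$ in the convex hull of $\Sigma_n\lambda$.
\end{lem}

\begin{proof}
Write $\lambda=\mu_1+\dots+\mu_r$ with $\sum|\mu_j|=|\lambda|$, where $\mu_1=0$ and every other $\mu_j$ has the form $\epsilon_{\{1,\dots,k\}}$ or $-\epsilon_{\{n-k+1,\dots,n\}}$.
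Multiply the corresponding monopole operators, with arbitrary $f_j$.
All shifts in the product lie in the convex hull.
The coefficient of $u^\lambda$ is $c_\lambda\prod f_j'$, where $f_j'$ arises from $f_j$ by rescaling the variables by powers of $q$ that are constant on the blocks of $\lambda$.

Each boundary between blocks of $\lambda$ is the boundary of some $\mu_j$.
So for each $s$, some $f_j'$ can be any symmetric polynomial in the rescaled variables of the first $s$ blocks.
Dividing generating functions of elementary symmetric polynomials, we see by induction on $s$ that the $f_j'$ generate the symmetric polynomials in each block.
Hence the products $\prod f_j'$ span $\LL[y]^{\Sigma_\lambda}$.
\end{proof}

Let $f$ run over the orbit sums of monomials, and let $\Cc$ be the $\LL$-span of the resulting $m_{\lambda,f}$.
Let $\Cc_{\le k}$ be the span of those of degree at most $k$.
Finally, let $h_k$ be the dimension of the part of degree at most $k$ of
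$\CC[z_1,\dots,z_n,w_1,\dots,w_n]^{\Sigma_n\wr\ZZ/\ell\ZZ}$.
Note that $h_k-h_{k-1}=O(k^{2n-1})$.

\begin{lem}\label{Saturated}
The $m_{\lambda,f}$ are linearly independent in $\TT_\kk$ for every $\kk$.
Moreover, $\KK\Cc\cap\TT=\Cc$, and $\Cc_{\le k}$ has rank $h_k$.
\end{lem}

\begin{proof}
The lexicographically leading term of $m_{\lambda,f}$ is $u^\lambda c_\lambda f$.
Both $c_\lambda$ and the denominators in $\mathcal Q$ are built from binomials with unit coefficients.
These are non-zero-divisors over any $\kk$, which gives the independence.
By Gauss's lemma, $c_\lambda f\in\mathcal Q$ with $f\in\KK[y]$ forces $f\in\LL[y]$.
The second claim follows by induction on the leading term.
For the rank, take the $n$th symmetric power of
$\CC[z,w]^{\ZZ/\ell\ZZ}=\bigoplus_{m\ge0}z^{\ell m}\CC[zw]\oplus\bigoplus_{m>0}w^{\ell m}\CC[zw]$.
\end{proof}

\subsection{Cyclotomic subalgebra}

\subsubsection{Definition and PBW}
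The finite Hecke algebra $\mathcal H$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-t)(T_i+t^{-1})=0$.
The DAHA $\HH^0$ is obtained by adjoining commuting invertible elements $Y_1,\dots,Y_n$ and an invertible element $\pi$, subject to
\begin{gather*}
T_iY_iT_i=Y_{i+1},\qquad T_iY_j=Y_jT_i\ \ (j\ne i,i+1),\qquad \pi T_i=T_{i+1}\pi\ \ (i<n-1),\\
\pi^nT_i=T_i\pi^n,\qquad \pi Y_j=Y_{j+1}\pi\ \ (j<n),\qquad \pi Y_n=q^{-2}Y_1\pi .
\end{gather*}
Following \cite{BEF}, the \emph{cyclotomic DAHA} $\HH^\ell_\kk\subset\HH^0_\kk$ is the subalgebra generated by
\[
T_i,\qquad Y_j^{\pm1},\qquad \pi,\qquad \pi_-=\pi^{-1}p(Y_1).
\]

Recall from \cite{Ch} that $\HH^0$ is a free right $\LL[Y^{\pm1}]$-module with basis $T_w$, for $w\in\Sigma_n\ltimes\ZZ^n$.
The transpose of Cherednik's polynomial representation is the homomorphism $\HH^0\to\Sigma_n\ltimes\TT$ given by
\[
Y_i\mapsto y_i,\qquad \pi\mapsto u^{\epsilon_1}s_1\cdots s_{n-1},\qquad
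T_i\mapsto t+(s_i-1)\frac{ty_i-t^{-1}y_{i+1}}{y_i-y_{i+1}} .
\]
It sends $T_w$ to $wa_w$ plus terms of smaller length.
Here $a_w$ is a unit times a product of factors $(t^2q^{2s}y_i-y_j)/(q^{2s}y_i-y_j)$, one for each inversion of $w$.
In particular, it is injective over every $\kk$.

We need the following integral version of the PBW theorem of \cite{BEF}.

\begin{lem}\label{DAHAPBW}
For each $w=\sigma u^\lambda$ with $\sigma\in\Sigma_n$, there is a product $T_w^\ell$ of the elements $T_i,\pi,\pi_-$ with leading term $wa_wp_\lambda$.
Any such products form a basis of $\HH^\ell_\kk$ as a right $\kk[Y^{\pm1}]$-module.
\end{lem}

\begin{proof}
Draw $w$ on a cylinder with straight strands in general position.
This gives a reduced word in $s_i$ and $\pi^{\pm1}$ in which every strand crosses the seam in only one direction.
Replacing $s_i$ by $T_i$ and $\pi^{-1}$ by $\pi_-$ gives $T_w^\ell$.

Now work over $\LL$.
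The subspace $\bigoplus_{\sigma,\lambda}\sigma u^\lambda p_\lambda\mathcal Q$ is a subalgebra that contains the generators of $\HH^\ell$.
Suppose that $\sum T_wf_w\in\HH^\ell$, and let $w=\sigma u^\lambda$ have maximal length with $f_w\ne0$.
Then $a_wf_w\in p_\lambda\mathcal Q$.
The prime factors of $p_\lambda$ divide neither the numerator of $a_w$ nor the denominators in $\mathcal Q$, so $p_\lambda$ divides $f_w$.
Subtracting a right multiple of $T_w^\ell$ and repeating, we see that the $T_w^\ell$ span.
They therefore also span $\HH^\ell_\kk$, where they are independent by their leading terms.
\end{proof}

\subsubsection{Spherical subalgebra}
Let $\one$ be the character $T_i\mapsto t$ of $\mathcal H$.
We define
\[
\SHH_\kk=\End_{\HH^\ell_\kk}\big(\one\otimes_{\mathcal H}\HH^\ell_\kk\big).
\]
If $\sum_{\sigma\in\Sigma_n} t^{2l(\sigma)}$ is invertible in $\kk$, the induced module is $e\HH^\ell_\kk$, and so $\SHH_\kk=e\HH^\ell_\kk e$.
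Put $\mathbf y=y_1\cdots y_n$.

\begin{prop}\label{Spherical}
There is an algebra embedding $\SHH_\kk\to\TT_\kk$ with image $\sum_{r\ge0}\Cc_\kk\,\mathbf y^{-r}$.
\end{prop}

\begin{proof}
Let $w_\lambda$ be the shortest element of $\Sigma_nu^\lambda$.
Its length is at most that of $u^\lambda$, with equality exactly when $\lambda$ is dominant.
By Lemma \ref{DAHAPBW}, the products $T_\sigma T^\ell_{w_\lambda}$ form a basis of $\HH^\ell_\kk$.
So the induced module is free over $\kk[Y^{\pm1}]$ on the vectors $1\otimes T^\ell_{w_\lambda}$.
It maps to $\one\otimes_{\Sigma_n}(\Sigma_n\ltimes\TT_\kk)=\TT_\kk$.
The basis vector indexed by $\lambda$ goes to $u^\lambda a_{w_\lambda}p_\lambda$ plus terms $u^\mu$ with $l(w_\mu)<l(w_\lambda)$, so this map is injective.
In $\TT_\kk$, the condition $vT_i=tv$ is equivalent to $s_i$-invariance.
Evaluation at $1$ therefore identifies the algebra $\SHH_\kk$ with the set of $\Sigma_n$-invariant vectors in the induced module.

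Suppose that $v\in\TT$ is invariant under $\Sigma_k\times\Sigma_{n-k}$.
The Hall--Littlewood form of the Hecke symmetrizer gives
\[
v\sum_\sigma t^{l(\sigma)}T_\sigma=\sum_\sigma\Big(v\prod_{i\le k<j}\frac{y_i-t^2y_j}{y_i-y_j}\Big)\sigma ,
\]
where $\sigma$ runs over the minimal coset representatives.
Apply this to $1\otimes\pi^kf=u^{\epsilon_J}f$, where $J=\{n-k+1,\dots,n\}$ and the roles of $k$ and $n-k$ are exchanged.
Apply it also to $1\otimes\pi_-^kf$.
We obtain $E_k^+[f]$ and $E_k^-[f]$.
Hence $\SHH_\kk$ contains $\Cc_\kk$, and it clearly contains $\mathbf y^{-1}$.
The same computation gives $a_{w_\lambda}p_\lambda\doteq c_\lambda$ for minuscule dominant $\lambda$.
Lengths of dominant translations add, so this holds for all dominant $\lambda$.

Conversely, let $v=\sum_\lambda 1\otimes T^\ell_{w_\lambda}f_\lambda$ be invariant.
Choose $\lambda$ with $f_\lambda\ne0$ and $l(w_\lambda)$ maximal.
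The support of $v$ in $\ZZ^n$ is $\Sigma_n$-stable, so $\lambda$ is dominant.
The coefficient of $u^\lambda$ is $\Sigma_\lambda$-invariant, and so is $c_\lambda$.
Hence $f_\lambda$ is $\Sigma_\lambda$-invariant.
By Lemma \ref{Products}, we can cancel this term by an element of some $\Cc_\kk\mathbf y^{-r}$ whose other terms are shorter.
Induction finishes the proof.
\end{proof}

\section{Quantum groups}

\subsection{Representations}

\subsubsection{Braiding}
Let $\UU$ be the tensor product of $\ell$ copies of Lusztig's form of $U_q(\mathfrak{gl}_n)$, with the coproduct used in \cite{W2}.
All modules are integrable weight modules.
Let $V_a$ be the vector representation of the $a$th factor, with basis $e_1,\dots,e_n$, and put $\VV=\bigoplus_aV_a$.
The braiding is always denoted by $b$.
It is the flip on $V_a\otimes V_{a'}$ for $a\ne a'$, and on $V_a\otimes V_a$ it is the Hecke operator
\begin{equation}\label{Hecke}
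b(e_i\otimes e_j)=q^{\delta_{ij}}e_j\otimes e_i+
\begin{cases}\zeta\, e_i\otimes e_j& i>j,\\0& i\le j.\end{cases}
\end{equation}
Thus $b-b^{-1}=\zeta\Pi_0$ on $\VV\otimes\VV$, where $\Pi_0$ projects onto $\bigoplus V_a\otimes V_a$.

Let $\widehat V_\ell$ be the direct sum of $V_\ell$ and a trivial module with basis $e_0$.
Put $\widehat V_a=V_a$ for $a\neq\ell$, and $\hV=\bigoplus\widehat V_a$.
Allowing the index $0$ in \eqref{Hecke} defines a module endomorphism $\hb$ of $\hV\otimes\hV$.
It is the braiding of the larger quantum group in which the last factor is $U_q(\mathfrak{gl}_{n+1})$.
Note that $b$ itself crosses $e_0$ by the flip.

Tensor factors, or \emph{strands}, are numbered from the right, and $b_i$ crosses the strands $i$ and $i+1$.
We write $\Delta$ for the positive half twist and $\Lambda^kV_a=\bigcap_i\ker(b_i+q^{-1})\subset V_a^{\otimes k}$.
The symbol $\tr$ denotes the quantum trace, closed on the left.

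Over $\QQ(q)$, let $V_\lambda$ be the irreducible module of highest weight $\lambda$.
We use two formulas of Drinfeld \cite{Dr}.
The double braiding acts on $V_\nu\subset V_\lambda\otimes V_\mu$ by $\theta_\nu\theta_\lambda^{-1}\theta_\mu^{-1}$, where $\theta_\lambda=q^{\langle\lambda,\lambda+2\rho\rangle}$.
On $P\otimes V_\lambda$, its partial trace over $P$ is the character of $P$ evaluated at $q^{2(\lambda+\rho)}$.

\subsubsection{Good filtrations}
Call a $\UU$-module \emph{good} if it is free of finite rank over $\LL$ and has a filtration by dual Weyl modules.
The following facts are standard; see \cite[Chapter 27]{Lu} and \cite{Pa,Ka,Do}.

\begin{thm}\label{Good}
Tensor products and extensions of good modules are good.
If $W$ is good, then $W^\UU$ is free, $(W_\kk)^\UU=W^\UU\otimes\kk$, and $H^i(\UU,W_\kk)=0$ for all $i>0$ and all $\kk$.
\end{thm}

\subsection{Quantum matrices}

\subsubsection{Cabling}
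A \emph{matrix} $\G:W\to W'$ over a $\UU$-module algebra $\mathcal B$ is a module map $W\to W'\otimes\mathcal B$.
Matrices are composed using the product of $\mathcal B$.
On a tensor product, a matrix always acts on the rightmost strands.
Since braidings have invertible partial transposes, the entries of $\G'b^{\pm1}\G$ span all products of an entry of $\G'$ with an entry of $\G$.
The same holds for $\hb$.
We refer to this fact as \emph{rigidity}.

Each of our matrices comes with a sign $\pm$.
Its \emph{cables} are defined by
\begin{equation}\label{Cable}
\G^{[1]}=\G,\qquad \G^{[m+r]}=\G^{[m]}\,b^{\pm1}\,\G^{[r]},
\end{equation}
where the crossing interchanges the left $m$ strands with the right $r$ strands.
If $W=W'$, we also put $\G_1=\G$ and $\G_{i+1}=b_i^{\pm1}\G_ib_i^{\pm1}$.
Then $\G_1\cdots\G_m=\G^{[m]}\Delta^{\pm1}$.
The \emph{reflection equation} says that $\G^{[2]}$ commutes with $b$.
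It implies that the $\G_i$ commute.
When $W=V_a$, symmetric polynomials in them then commute with all $b_i$.

\subsubsection{Matrix algebras}
Let each of $W$ and $W'$ be some $V_a$ or $\widehat V_a$.
Let $\OO(\G)$ be the algebra generated by the entries of $\G:W\to W'$, subject to the condition that $\G^{[2]}$ intertwines the Hecke operators of $W$ and $W'$.
Then $\G^{[m]}$ intertwines $b_{m-i}$ with $b_i$.
We write $\wedge^k\G$ for the restriction of $\G^{[k]}$ to $\Lambda^k$, and $\det\G=\wedge^n\G$ in the square case.

By rigidity, the entries of $\G^{[m]}$ form a basis of the degree $m$ part of the free algebra.
In this basis, the relations at each position are those of the usual algebra of quantum matrices.
This is Majid's transmutation \cite{Maj}.
It transfers the following standard properties \cite{Do,Maj} to $\OO(\G)$.

\begin{lem}\label{Matrix}
\begin{enumerate}
\item The graded pieces of $\OO(\G)$ are good. Over any field, $\OO(\G)$ is Koszul and has the Hilbert series of a polynomial ring in the entries of $\G$.
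\item Suppose that $W$ and $W'$ are vector representations. Then $\G$ becomes invertible when $\det\G$ is inverted. Over $\QQ(q)$, the matrices $\G^{[m]}\Delta^{\mp1}$ define matrices $\G_P$ that are natural in the polynomial representation $P$. We have $\OO(\G)=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$, with $\G_{V_\lambda}$ given by coevaluation.
\item Suppose that $W=W'=V_a$. Then $\OO(\G)^\UU$ is generated over $\LL$ by the traces $\tr\wedge^k\G$. For the sign $+$, we have $\G_{P\otimes P'}=b^{-1}\G_Pb\,\G_{P'}$ and $\tr\big((\wedge^k\G)^{-1}\big)\doteq(\det\G)^{-1}\tr\wedge^{n-k}\G$.
\end{enumerate}
\end{lem}

\noindent
For the integrality in (3), note that restricting matrix coefficients to the torus is defined over $\LL$.
Up to a shift by $q^{2\rho}$, it sends $\tr\G_P$ to the character of $P$.

\subsubsection{Frobenius twist}
Let $\kk$ be a field in which $q^2$ has finite order $N$, so that $q^N=\pm1$.
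For $W$ as above, let $W^\Fr$ be the image of $\bigcap_i\ker(b_i-q)$ in $W^{\otimes N}/\sum_i\mathrm{im}(b_i-q)$.
Here we use $\hb$ if $W=\widehat V_\ell$.
The nontrivial $q^2$-multinomial coefficients of $N$ vanish, so $W^\Fr$ has the basis $e_i^N$.
The cable $\G^{[N]}$ induces a matrix $\G^\Fr:W^\Fr\to W'^{\,\Fr}$.

\begin{lem}\label{Frob}
\begin{enumerate}
\item Crossing $W^\Fr$ with one strand, in either direction, interchanges $e_i^N$ and $e_j$ and multiplies by $q^{N\delta_{ij}}$. Here $\delta_{ij}$ compares basis vectors of $\hV$.
\item $\OO(\G)_\kk$ has a basis consisting of the ordered monomials in the entries of $\G^\Fr$, multiplied by the elements of a finite set.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for $N=1$.
For $N>1$, the weights of $W^\Fr\otimes W$ are simple, so only the diagonal part of \eqref{Hecke} contributes.
By (1) and \eqref{Cable}, transmutation turns multiplication by an entry of $\G^\Fr$ into multiplication by the $N$th power of a generator, up to signs.
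Part (2) now follows from the monomial basis of the usual quantum matrix algebra.
\end{proof}

\section{Quantum differential operators}

\subsection{The framed cyclic quiver}

\subsubsection{Definition and PBW}
Consider matrices
\[
\X^{(a)}:V_{a+1}\to V_a,\qquad \D^{(a)}:V_a\to V_{a+1},\qquad \x:V_1\to\one,\qquad \dd:\one\to V_1,
\]
where $\one$ is now the trivial $\UU$-module.
Put $\X=\bigoplus\X^{(a)}$ and $\D=\bigoplus\D^{(a)}$, and extend $\x$ by zero to $\VV$.
Let $\Pi$ be the projection onto $\bigoplus V_a\otimes V_{a+1}$.
The $\UU$-module algebra $\MM$ is generated by the entries of these matrices, with relations
\begin{gather}
b\X b\X=\X b\X b,\qquad b^{-1}\D b^{-1}\D=\D b^{-1}\D b^{-1},\qquad
\D b^{-1}\X=b\X b\D b^{-1}+\zeta\Pi,\label{Drel}\\
\x\x b=q\,\x\x,\qquad b\,\dd\dd=q\,\dd\dd,\qquad q^{-1}\dd\x=\x b\dd+\zeta\quad\text{on }V_1,\label{Wrel}\\
\G\x b=\x b\G,\qquad \dd\G=b\G b^{-1}\dd\qquad(\G=\X,\D).\label{Brel}
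\end{gather}

\begin{rem}
This is the algebra $\mathcal D_\ell\,\widetilde\otimes\,\mathcal W$ of \cite{W2}, which is due to Jordan \cite{J} for $\ell>1$.
To compare, put $b=\tau\mathbf R$, use the matrices with subscript $2$ there, and rescale $\dd$ by $q^2-1$.
The relations \eqref{Brel} express the braided tensor product.
For $\ell=2$, the leftmost factor $\mathbf R_{21}^{-1}$ in the last relation of \cite[\S4.1.2]{W2} should be read as $\mathbf R$, in accordance with the braided tensor product description given there.
\end{rem}

The PBW theorem of \cite{J} and \cite[\S4]{W2} says that over $\CC(q)$, the algebra $\MM$ is, as a module, the tensor product of the matrix algebras of the $\X^{(a)}$ and $\D^{(a)}$ and the quantum symmetric algebras in $\x$ and $\dd$.
By rigidity, this tensor product spans $\MM$ over $\LL$, so the theorem holds over $\LL$.
At $q=1$ we get a polynomial ring.
In particular, $\MM$ is a domain.

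\subsubsection{Moment maps}
Define block diagonal endomorphisms of $\VV$ by
\[
\Lm=1+\X\D,\qquad \K=1+\D\X,\qquad \Y=\K(1+\dd\x).
\]
The matrices $\X,\K,\Y$ and $1+\dd\x$ carry the sign $+$, while $\D$ and $\Lm$ carry the sign $-$.
The next identities are known \cite{J,W2}, but we will reuse their proof.

\begin{lem}\label{KL}
We have
\begin{align}
b^{-1}\K b\,\X&=\X\,b\K b, & b\K b\,\D&=\D\,b^{-1}\K b,\label{Krel}\\
b^{-1}\Lm b^{-1}\X&=\X\,b\Lm b^{-1}, & b\Lm b^{-1}\D&=\D\,b^{-1}\Lm b^{-1}.\label{Lrel}
\end{align}
In particular, $\K$ and $\Lm$ satisfy their reflection equations.
\end{lem}

\begin{proof}
We use \eqref{Drel} together with $\Pi b\X=b\X\Pi_0$, $\D b^{-1}\Pi b=\Pi_0\D$, $\X\Pi=\Pi_0\X$ and $\Pi\D=\D\Pi_0$:
\begin{align*}
\K b\X&=b\X+\D b^{-1}\X b\X b=b\X+b\X b\D\X b+\zeta\Pi b\X b=b\X b\K b,\\
\K b\D&=b\D+\D b^{-1}\D b^{-1}\X b-\zeta\D b^{-1}\Pi b=b^{-1}\D+b^{-1}\D b^{-1}\D\X b=b^{-1}\D b^{-1}\K b,\\
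\Lm b^{-1}\X&=b^{-1}\X+\X b\X b\D b^{-1}+\zeta\X\Pi=b\X+b\X b\X\D b^{-1}=b\X b\Lm b^{-1},\\
\Lm b^{-1}\D&=b^{-1}\D+\X b\D b^{-1}\D b^{-1}
=b^{-1}\D+b^{-1}\D b^{-1}\X\D b^{-1}-\zeta b^{-1}\Pi\D b^{-1}=b^{-1}\D b^{-1}\Lm b^{-1}.
\end{align*}
It follows that $b\K b$ commutes with $\D\X$, and that $b^{-1}\Lm b^{-1}$ commutes with $\X\D$.
\end{proof}

\subsection{A quadratic model}
The matrix $\Y$ has degree four in the generators.
We now choose generators in which it is quadratic.

\subsubsection{Definition and PBW}
Put $\dd'=\K\dd$, and regard $\x$ and $\dd'$ as an extra row and an extra column indexed by $e_0$.
This gives matrices
\[
\hX=\begin{pmatrix}\x\\ \X\end{pmatrix}:\VV\to\hV,\qquad \hD=\begin{pmatrix}\dd'&\D\end{pmatrix}:\hV\to\VV,\qquad \Y=1+\hD\hX .
\]
Let $\MM^+\subset\MM$ be the subalgebra generated by their entries.
Filter it by giving these entries degree $1$, and put $\oM=\gr\MM^+$.

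\begin{lem}\label{Model}
With $\Pi$ now the projection onto $\bigoplus\widehat V_a\otimes V_{a+1}$, we have
\begin{equation}\label{Hrel}
\hb\hX b\hX=\hX b\hX b,\qquad b^{-1}\hD b^{-1}\hD=\hD b^{-1}\hD\hb^{-1},\qquad
\hD\hb^{-1}\hX=b\hX b\hD b^{-1}+\zeta\Pi .
\end{equation}
Multiplication is a filtered module isomorphism $\bigotimes_a\OO(\hX^{(a)})\otimes\bigotimes_a\OO(\hD^{(a)})\to\MM^+$.
\end{lem}

\begin{proof}
Decompose \eqref{Hrel} according to $\hV=\one\oplus\VV$.
Using the Hecke relation, its components reduce to \eqref{Drel}, the relations in \eqref{Wrel} and \eqref{Brel} that do not involve $\dd$, and
\[
\dd'\X=b\X b\dd',\qquad \dd'\D=b^{-1}\D b^{-1}\dd',\qquad b\dd'\dd'=q\dd'\dd',\qquad
q^{-1}\dd'\x=\x b\dd'+\zeta\K\ \text{ on }V_1 .
\]
For the first two, write $\dd'\G=\K b\G b^{-1}\dd$ and apply \eqref{Krel}.
For the third, $\dd'\dd'=q^{-1}\K b\K\dd\dd$, and $\K b\K$ commutes with $b$.
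For the fourth, multiply the last relation in \eqref{Wrel} by $\K$ and use $\K\x b=\x b\K$.

By \eqref{Hrel} and rigidity, the multiplication map is onto in each filtered degree.
It is a map of free modules defined over $\ZZ[q^{\pm1}]$.
At $q=1$ it is injective, because the entries of $\X,\D,\x,\K\dd$ are algebraically independent.
Hence it is injective.
\end{proof}

The first two computations in the proof of Lemma \ref{KL} apply to \eqref{Hrel}, with $\hb$ in place of $b$ where two strands $\hV$ cross.
They give
\begin{equation}\label{Yrel}
b^{-1}\Y b\,\hX=\hX\,b\Y b,\qquad b\Y b\,\hD=\hD\,b^{-1}\Y b .
\end{equation}
Thus $\Y$ satisfies the reflection equation, and $b^{-1}\Y b$ commutes with $\Lm$.

\subsubsection{Cabled relations}
Let $\X^\circ=\X^{(1)}\cdots\X^{(\ell)}$, which is the restriction of $\X^\ell$ to $V_1$.

\begin{lem}\label{Cabled}
\begin{enumerate}
\item $\X^{[m]}\D^{[m]}=\prod_{i=1}^m(\Lm_i-1)$ and $\hD^{[m]}\hX^{[m]}=\prod_{i=1}^m(\Y_i-1)$.
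\item $b^{-1}\Lm b^{-1}\X^{[m]}=\X^{[m]}b\Lm b^{-1}$ and $\Lm_i\X^{[m]}=\X^{[m]}\K_{m+1-i}$.
\item In $\oM$, the relations \eqref{Hrel}, without the constant term, remain valid when either of the two strands is cabled.
\item $\X^\circ$ satisfies the reflection equation, and $(\X^\circ)^{[m]}\Delta=(\X^{[m]}\Delta)^\ell$ on $V_1^{\otimes m}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\X^{[m+1]}\D^{[m+1]}=\X b\X^{[m]}\D^{[m]}b^{-1}\D$, where $b$ crosses one strand with $m$ strands.
By \eqref{Lrel}, $b\Lm_ib^{-1}\D=\D\Lm_{i+1}$, so the first identity follows by induction.
The second follows in the same way from $b^{-1}\Y_ib\hX=\hX\Y_{i+1}$.

(3) The first two cabled relations say that $\hX^{[m+1]}$ and $\hD^{[m+1]}$ intertwine the braid group actions.
Write the third relation as $b^{-1}\hD\hb^{-1}\hX=\hX b\hD b^{-1}$, and push $\hD$ through the strands of $\hX^{[m]}$ one at a time.
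Between consecutive steps, use
\[
b_1^{-1}b_2^{-1}b_1=b_2b_1^{-1}b_2^{-1},\qquad b_2^{-1}b_1b_2=b_1b_2b_1^{-1}.
\]
To cable $\hD$ instead, write the relation as $\hD\hb^{-1}\hX b=b\hX b\hD$, and use $b_1b_2b_1^{-1}=b_2^{-1}b_1b_2$ and $b_2b_1^{-1}b_2^{-1}=b_1^{-1}b_2^{-1}b_1$.
Whenever one of the three crossings is $\hb$, the third strand passes over both of its strands.
So these moves are valid, since $\hb$ is a module map.

(2) The first identity follows from \eqref{Lrel} by the same argument.
Combining it with $\Lm\X=\X\K$ gives $\Lm_m\X^{[m]}=\X^{[m]}\K_1$.
The other cases follow from $\Lm_i=b_i\Lm_{i+1}b_i$ and $b_i\X^{[m]}=\X^{[m]}b_{m-i}$.

(4) The $\X_i$ commute.
Also $\X_i^\ell=(\X^\circ)_i$ on $V_1^{\otimes m}$, because the double braiding of strands at different vertices is trivial.
\end{proof}

\subsection{Quantum Hamiltonian reduction}

\subsubsection{Localization}
The determinants of $\Lm^{(a)}$, $\K^{(a)}$ and $1+\dd\x$ are invariant, where the superscript denotes the block on $V_a$.
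Each commutes with every generator of $\MM$ up to a power of $q$ that depends only on the arrow.
This follows by cabling \eqref{Krel}, \eqref{Lrel} and their analogues for \eqref{Wrel}, since $\Lambda^nV_a$ crosses any strand by a scalar times the flip.
Let $\MM^\star$ be the localization at these determinants.
The moment map of \cite{J,W2} at the vertex $a$ is the corresponding block of $\Lm^{-1}\Y$, up to a power of $q$.

\begin{defn}
Let $\mathsf c$ act on $V_a$ by $\mathsf c_a=q^{2n}t^{2\delta_{a,1}}Z_a/Z_{a-1}$.
The \emph{quantized multiplicative quiver variety} is
\[
\AAA_\kk=\Big[\MM^\star_\kk\big/\MM^\star_\kk(\Y-\mathsf c\Lm)\Big]^{\UU},
\]
where we divide by the left ideal generated by the matrix entries.
\end{defn}

Every tuple $(\mathsf c_a)$ of units arises in this way, after adjoining a square root to define $t$.
At the framed vertex our normalization differs from that of \cite{W2}.
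It is derived in \S\ref{EKsec}.

\begin{lem}\label{Local}
Put $\omega=\prod_a\det\Lm^{(a)}\det\Y^{(a)}$.
Then $\omega$ is a normal invariant element of $\MM^+$, and $\MM^\star=\MM^+[\omega^{-1}]$.
\end{lem}

\begin{proof}
By Lemma \ref{Cabled}(2), $\det\Lm^{(a)}\det\X^{(a)}\doteq\det\X^{(a)}\det\K^{(a+1)}$.
As $\MM$ is a domain, $\det\K^{(a+1)}\doteq\det\Lm^{(a)}$.
Since $\K$ commutes with $b^{-1}(1+\dd\x)b$, we have $\det\Y^{(1)}\doteq\det\K^{(1)}\det(1+\dd\x)$.
So $\omega$ is normal and $\MM^\star=\MM[\omega^{-1}]$.
Finally, $\dd=\K^{-1}\dd'$ has entries in $\MM^+[\omega^{-1}]$.
\end{proof}

We will therefore study the filtered modules
\[
\NN=\MM^+/\MM^+(\Y-\mathsf c\Lm),\qquad \AAA^+=\NN^\UU .
\]

\subsubsection{The braided enveloping algebra}
Let $\EE$ be generated by the entries of block diagonal matrices $\Lm'$ and $\Y'$, placed in degree $2$.
The relations are the reflection equations, with the signs $-$ and $+$ respectively, and the condition that $\Lm'$ commutes with $b^{-1}\Y'b$.
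So $\EE$ is the braided tensor product of $\OO(\Lm')$ and $\OO(\Y')$, each of which is a tensor product of $\ell$ reflection equation algebras.
The assignment $\Lm'\mapsto\mathsf c\Lm$, $\Y'\mapsto\Y$ defines a filtered homomorphism $\EE\to\MM^+$.
If $\Ss=\EE/\EE(\Lm'-\Y')$, then $\NN=\MM^+\otimes_\EE\Ss$.

\begin{lem}\label{Envelope}
The module $\Ss$ is free over $\OO(\Y')$ on the vector $1$, and
\begin{equation}\label{LY}
\Lm'^{[m]}\cdot1=\Delta^{-1}\Y'^{[m]}\Delta^{-1}\cdot1 .
\end{equation}
Over a field, $\Ss$ has a graded free resolution of length $\ell n^2$ whose $i$th term has $\binom{\ell n^2}{i}$ generators, all of degree $2i$.
\end{lem}

\begin{proof}
In $\Lm'^{[m+1]}=\Lm'b^{-1}\Lm'^{[m]}$, insert \eqref{LY} for $m$ and commute $\Lm'$ to the right.
This proves \eqref{LY} by induction, and it shows that $\Ss=\OO(\Y')\cdot1$.

Conversely, let $\Y'$ act on $\OO(\Y')$ by left multiplication, and let $\Lm'$ act by braided right multiplication.
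That is, set $\Lm'(b^{-1}\G b)\cdot1=(b^{-1}\G b)\Y'\cdot1$ for every matrix $\G$ over $\OO(\Y')$.
The mixed relation holds by construction.
The reflection equation for $\Lm'$ then only needs to be checked on $1$.
There $\Lm'^{[2]}$ acts as $b^{-1}\Y'^{[2]}b^{-1}$, which commutes with $b$.
So $\OO(\Y')$ is a quotient of $\Ss$, and $\Ss$ is free.

A minimal free resolution of $\Ss$ over $\EE$ is also a free resolution of a free $\OO(\Y')$-module.
Dividing it by the augmentation ideal of $\OO(\Y')$ gives a minimal resolution of the trivial $\OO(\Lm')$-module.
Now apply Lemma \ref{Matrix}(1).
\end{proof}

\subsection{Flatness}

\subsubsection{The classical equations}
Let $\kk$ be an algebraically closed field, and let $c_a\in\kk^\times$.
On the space $\mathbb M$ of numerical matrices $(X,D,x,d)$, which has dimension $2\ell n^2+2n$, consider
\[
\mu_a=D^{(a-1)}X^{(a-1)}+\delta_{a,1}\,dx-c_aX^{(a)}D^{(a)}.
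\]
Put $X^\circ=X^{(1)}\cdots X^{(\ell)}$ and $L=X^{(1)}D^{(1)}$.

\begin{lem}\label{Classical}
Every irreducible component of $\mu^{-1}(0)$ has codimension $\ell n^2$.
On each component, the characteristic polynomials of $X^\circ$ and $L$ define a dominant map to $\kk^{2n}$.
\end{lem}

\begin{proof}
We first bound the locus in $\mu^{-1}(0)$ where $X^\circ$ is nilpotent.
Such an $X$ is a direct sum of strings, so it has finitely many isomorphism types.
Invertible polynomials in $X^\ell$ act on each string separately, with finitely many orbits on the corresponding part of $x$.
Hence $G=GL_n^\ell$ has finitely many orbits on these pairs $(X,x)$.

For fixed $(X,x)$, the map $\mu$ is linear in $(D,d)$.
Its cokernel is dual to the space of tuples $g=(g_a)$ with $X^{(a)}g_{a+1}=c_ag_aX^{(a)}$ and $xg_1=0$.
Rescaling the arrows of a string does not change its isomorphism type, so the first equation has an invertible solution $h$.
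Writing $g=g'h$ identifies this space with $\{g'\in\End(X):xg_1'=0\}$.
Its dimension is that of the stabilizer of $(X,x)$.
So the fiber has dimension $n+\dim\mathrm{Stab}(X,x)$, and the nilpotent locus has dimension $\ell n^2+n$.

It follows that the entries of $\mu$ and the $n$ coefficients of the characteristic polynomial of $X^\circ$ form a homogeneous regular sequence.
This proves the first claim.
It also shows that every component dominates the space of characteristic polynomials of $X^\circ$.

Put $c=\prod c_a$.
At a generic point of a component, we may thus use $G$ to arrange that $X^{(1)}=\mathrm{diag}(\xi)$ with $\xi$ generic, and that the other $X^{(a)}$ equal $1$.
The equations then determine all $D^{(a)}$ from $L$, and they reduce to
\[
(c\xi_r-\xi_s)L_{rs}=(c/c_1)\,\xi_rd_rx_s .
\]
If $c\ne1$, then $d$ and $x$ are free.
The $k$th coefficient of the characteristic polynomial of $L$ is $\sum_{|I|=k}C_I\prod_{r\in I}d_rx_r$, where $C_I\ne0$ by Cauchy's determinant formula.
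These coefficients are algebraically independent, since their leading monomials are.
If $c=1$, the equations say that $d_rx_r=0$, and the diagonal entries of $L$ are free on every component.
As polynomials in these entries, the coefficients have the elementary symmetric polynomials as their top degree parts.
So they are again independent.
\end{proof}

\subsubsection{Closed points}
Put $\oN=\oM\otimes_\EE\Ss$.

\begin{prop}\label{Closed}
Let $\kk$ be the algebraic closure of the residue field of a maximal ideal of $\LL$.
\begin{enumerate}
\item $\Tor_i^{\EE_\kk}(\oM_\kk,\Ss_\kk)=0$ for $i>0$.
\item There are commuting homogeneous elements $z_1,\dots,z_{2n}\in\oM_\kk$ whose monomials are linearly independent in $\oN_\kk$. Each $z_i$ is a polynomial in the symbols of $\tr\wedge^k\X^\circ$ and $\tr\wedge^k\Lm^{(1)}$, for $1\le k\le n$.
\end{enumerate}
\end{prop}

\begin{proof}
The residue field is finite, so $q^2$ has some finite order $N$.
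Let $\xi_{ij}$ be an entry of $\hX^\Fr$ or $\hD^\Fr$, and let $g_{km}$ be an entry of $\hX$ or $\hD$.
Here the indices run over the basis of $\hV$.
Lemmas \ref{Cabled}(3) and \ref{Frob}(1) give
\begin{equation}\label{Sign}
\xi_{ij}\,g_{km}=q^{N(\delta_{ik}+\delta_{im}+\delta_{jk}+\delta_{jm})}g_{km}\,\xi_{ij}\quad\text{in }\oM_\kk .
\end{equation}
For two Frobenius entries, the sign is raised to the $N$th power.

If $q^{N^2}=1$, put $\Gamma=\kk$ and $\gamma_i=1$.
Otherwise, let $\Gamma$ be the Clifford algebra on anticommuting elements $\gamma_i$ with $\gamma_i^2=1$.
In both cases the elements $\gamma_i\gamma_j\otimes\xi_{ij}$ commute, and the factors $\gamma_i\gamma_j$ are compatible with matrix multiplication.
By Lemmas \ref{Model} and \ref{Frob}(2), these elements generate a polynomial ring $\kk[\mathbb M]$, over which $\Gamma\otimes\oM_\kk$ is a free left module of finite rank.

By \eqref{LY}, $\Lm'^{\,\Fr}\cdot1=\varepsilon\Y'^{\,\Fr}\cdot1$ in $\Ss_\kk$ for a sign $\varepsilon$.
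Let $f_{ij}\in\EE_\kk$ be the entries of $\Lm'^{\,\Fr}-\varepsilon\Y'^{\,\Fr}$.
The cabled relations of $\EE$ show that $f_{ij}$ commutes with the generators up to the sign in \eqref{Sign}.
So $f_{ij}^2$ is central and annihilates $\Ss_\kk$.
By Lemma \ref{Cabled}(1), the images of the $\gamma_i\gamma_j\otimes f_{ij}$ in $\Gamma\otimes\oM_\kk$ are, up to sign, the entries of $\mu$ for suitable $c_a\in\kk^\times$.
The images of the $f_{ij}^2$ are central in $\oM_\kk$, by \eqref{Sign}.

Let $P_\bullet$ be the resolution from Lemma \ref{Envelope}.
Multiplication by $f_{ij}^2$ on $P_\bullet$ is null-homotopic.
Hence $\Gamma\otimes\oM_\kk\otimes_{\EE_\kk} P_\bullet$ is a complex of finite free $\kk[\mathbb M]$-modules whose homology is supported on $\mu^{-1}(0)$.
Its length is $\ell n^2$, which is the codimension of $\mu^{-1}(0)$ by Lemma \ref{Classical}.
The acyclicity lemma \cite{PS} now gives (1).

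By (1), $\oN_\kk$ has Hilbert series $(1-s^2)^{\ell n^2}/(1-s)^{2\ell n^2+2n}$.
So the support of $\Gamma\otimes\oN_\kk$ has dimension $\ell n^2+2n$, and it contains a component $\mathfrak Z$ of $\mu^{-1}(0)$.
Consider the ordinary traces of the powers of $(\X^\circ)^\Fr$ and $(\Lm^{(1)})^\Fr$ in $\oM_\kk$.
By Lemma \ref{Cabled}(1) and (4), they are, up to sign, the power sums of the eigenvalues of $X^\circ$ and $L$ in $\kk[\mathbb M]$.
They are central by \eqref{Sign}.
Therefore a polynomial in them that vanishes in $\oN_\kk$ annihilates $\oN_\kk$, and so it vanishes on $\mathfrak Z$.

In any characteristic, distinct nonzero eigenvalues are determined by the collection of all their power sums.
So by Lemma \ref{Classical}, some $2n$ of these traces are algebraically independent on $\mathfrak Z$.
Call them $z_1,\dots,z_{2n}$.
Since $q^{2\rho}$ acts on $V_1^\Fr$ by a sign, they are quantum traces up to sign.
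Thus each is the image of an invariant of a reflection equation algebra over $\kk$.
By Theorem \ref{Good} and Lemma \ref{Matrix}(3), it is a polynomial of the required form.
\end{proof}

\subsubsection{Base change}
We need one classical result.
Suppose that $\kk=\CC$ and all $c_a=1$.
Then restriction to diagonal matrices gives a graded isomorphism
\begin{equation}\label{Chevalley}
\CC[\mu^{-1}(0)]^G\cong\CC[z_1,\dots,z_n,w_1,\dots,w_n]^{\Sigma_n\wr\ZZ/\ell\ZZ},
\end{equation}
where $\mu^{-1}(0)$ is the scheme-theoretic fiber.
This is due to Crawley-Boevey \cite{CB} and Gan--Ginzburg \cite{GG}; see \cite[Theorem 2.6]{Go}.

\begin{thm}\label{Flat}
For every $\kk$, the following hold:
\begin{enumerate}
\item $\gr\NN_\kk=\oN_\kk$, $(\NN_\kk)^\UU=\AAA^+\otimes\kk$, and $H^i(\UU,\NN_\kk)=0$ for $i>0$;
\item $\AAA^+_{\le k}$ is a projective $\LL$-module of rank $h_k$ and a direct summand of $\AAA^+$;
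\item the map $(\MM^+_{\le k})^\UU\to\AAA^+_{\le k}$ is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the bar complex $C_i=\MM^+\otimes\EE_+^{\otimes i}\otimes\Ss$, where $\EE_+$ is the augmentation ideal.
It is a filtered complex of $\UU$-modules with $H_0=\NN$.
Each $C_{\le k}$ is bounded, because $\EE_+$ lies in positive degrees.
Its terms are good, by Lemmas \ref{Matrix}, \ref{Model} and \ref{Envelope} and Theorem \ref{Good}.

The complex $\gr C$ is the bar complex of $\oM$.
By Proposition \ref{Closed}(1), it is exact in positive degrees modulo every maximal ideal of $\LL$.
So each $\gr_kC$ is a resolution of a projective $\LL$-module, namely $\oN_k$.
Consequently, $C_{\le k}$ resolves the projective module $\NN_{\le k}$, and $\gr\NN=\oN$.
All of this persists under base change.

By Theorem \ref{Good}, $(C_{\le k})_\kk$ is a finite left resolution of $(\NN_{\le k})_\kk$ by modules without higher cohomology.
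Hence $(\NN_{\le k})_\kk$ has no higher cohomology, and its invariants are resolved by $(C_{\le k})^\UU\otimes\kk$.
This holds for every $\kk$.
So $\AAA^+_{\le k}$ is projective and commutes with base change.
The same applies to $\oN_k^\UU=\AAA^+_{\le k}/\AAA^+_{\le k-1}$.
The rank can be computed at $q=t=Z_a=1$ over $\CC$, where it is given by \eqref{Chevalley}.

Finally, the map $C_0\to\NN$ is onto on invariants in each filtered degree.
It factors through the multiplication $\MM^+\otimes\OO(\Y')\to\MM^+$, which proves (3).
\end{proof}

\section{Harish-Chandra isomorphism}

\subsection{Function representation}
In this subsection and in \S\ref{EKsec}, we work over $\QQ(q)$.
Let $\FF$ be the quotient of $\MM$ by the left ideal generated by the entries of $\D$ and $\dd$.
It has a basis of monomials in $\X$ and $\x$.
For each $a$, we can write
\[
\FF=\OO(\X^{(a)})\otimes\FF'=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda\otimes\FF',
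\]
where $\FF'$ is generated by the other arrows and is killed by $\D^{(a)}$.
We call $\lambda$ the $a$th \emph{label}.
Different arrows commute up to braiding, so $\X^{(a)}$ and $\D^{(a)}$ preserve all other labels.

Put $\eta_i(\lambda)=q^{2(\lambda_i+n-i)}$.
For $|I|=k$, define
\[
\FF_{\lambda,I}=V^*_{\lambda-\epsilon_I}\otimes V_\lambda\otimes\FF'\subset\Lambda^kV_a\otimes\FF ,
\]
using the multiplicity-free decomposition of $\Lambda^kV_a\otimes V_\lambda^*$.

\begin{lem}\label{Fock}
\begin{enumerate}
\item $\Lm^{(a)}$ acts as the inverse double braiding of $V_a$ with $V_\lambda^*$.
\item $\Y^{(a)}=q^{2n+2\delta_{a,1}}\Lm^{(a)}B$, where $B$ is the double braiding of $V_a$ with $\FF$.
\item A symmetric polynomial $f(\Lm_1,\dots,\Lm_k)$ acts on $\FF_{\lambda,I}$ by $f(\eta_i(\lambda):i\in I)$.
\item $\wedge^k\X^{(a)}$ sends vectors with $a$th label $\mu$ into $\bigoplus_I\FF_{\mu+\epsilon_I,I}$.
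\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\FF'$ we have $\Lm^{(a)}=1$.
By Lemma \ref{Cabled}(2), $b^{-1}\Lm^{(a)}b^{-1}$ therefore fixes the image of $\X^{(a)}_{V_\lambda}$ applied to $\FF'$.
By rigidity, this property determines $\Lm^{(a)}$.
The inverse double braiding has the same property, because $\X^{(a)}_{V_\lambda}$ is the coevaluation.

(2) By \eqref{Brel}, \eqref{Lrel} and \eqref{Yrel}, the operator $b\Lm^{-1}\Y b$ commutes with $\hX$.
So does $bBb$, by naturality of the braiding.
It thus suffices to compare $\Lm^{-1}\Y$ and $B$ on the vector $1\in\FF$, where $\Lm=B=1$.
There we have $\D b^{-1}\X=\zeta\Pi$.
Closing the left strand gives $q^{-n}\D\X=q^n-q^{-n}$, so $\K=q^{2n}$.
Similarly, \eqref{Wrel} gives $1+\dd\x=q^2$ on $V_1$.

(3) By (1), $\Lm_j$ is the inverse double braiding of the $j$th strand with $V_a^{\otimes(j-1)}\otimes V_\lambda^*$.
On $V^*_{\mu-\epsilon_i}\subset V_a\otimes V_\mu^*$, the inverse double braiding equals $q^n\theta_\mu/\theta_{\mu-\epsilon_i}=\eta_i(\mu)$.
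The claim follows, since each $i\in I$ is used exactly once.

(4) By \eqref{Cable}, applying $\wedge^k\X^{(a)}$ to the entries of $\X^{(a)}_{V_\mu}$ produces the matrix of the tensor product, whose outgoing strands are $V_\mu\otimes\Lambda^kV_a$.
Decompose this into the modules $V_\lambda$ with $\lambda=\mu+\epsilon_I$, and bend the outgoing strand $V_\mu$ down.
The component with label $\lambda$ then factors through a module map $V_\mu^*\to\Lambda^kV_a\otimes V_\lambda^*$.
\end{proof}

\subsection{Radial parts}

\subsubsection{Etingof--Kirillov theory}\label{EKsec}
Fix integers $g,r_1,\dots,r_\ell\ge0$, and specialize
\begin{equation}\label{Special}
t=q^{g+1},\qquad Z_a=q^{-2r_a}.
\end{equation}
Let $U=S_q^{ng}V_1\otimes\det^{-g}$, whose zero weight space is a line.
An intertwiner $\Phi:P\to P\otimes U$ has a weighted trace $\varphi_\Phi=\mathrm{Tr}_P(\Phi x^h)$, which is a Laurent polynomial in $x_1,\dots,x_n$.

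\begin{thm}[\cite{EK}]
The space $\Hom(V_\lambda,V_\lambda\otimes U)$ is zero unless $\lambda=\nu+g(n-1,\dots,1,0)$ with $\nu$ dominant.
In that case it is a line, and the weighted trace of a nonzero element is a nonzero multiple of $\varphi_0P_\nu(x;q^2,t^2)$.
Here $P_\nu$ is the Macdonald polynomial and $\varphi_0\neq0$ does not depend on $\nu$.
\end{thm}

\noindent
The conventions of \cite{EK} differ from ours by $q\mapsto q^{-1}$, which does not change $P_\nu$.
Put $\widetilde P_\nu=P_\nu/P_\nu(1,t^2,\dots,t^{2n-2})$ and $y_i(\nu)=q^{2\nu_i}t^{2(n-i)}$.
The Pieri rule \cite[VI.6]{Mac} reads
\begin{equation}\label{Pieri}
e_k(x)\widetilde P_\nu=t^{k(k-1)}\sum_{|I|=k}A_I(y(\nu))\,\widetilde P_{\nu+\epsilon_I}.
\end{equation}

Consider the submodule of $\FF$ obtained by multiplying $\prod_a(\det\X^{(a)})^{r_a}$ by the polynomials of degree $ng$ in $\x$.
It is isomorphic to $U\otimes\chi$, where
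\[
\chi=\bigotimes_a\det\nolimits_a^{m_a},\qquad m_a=r_{a-1}-r_a+g\,\delta_{a,1}.
\]
For a polynomial representation $P$ and an intertwiner $\Phi:P\to P\otimes U$, we obtain a vector
\[
v(\Phi)=\tr_P(\X^\circ_P\Phi)\in\FF
\]
that transforms by $\chi$.
On such a vector, $B=q^{2m_a}$.
So Lemma \ref{Fock}(2) shows that \emph{the entries of $\Y-\mathsf c\Lm$ annihilate $v(\Phi)$}.

Decomposing $P$ into irreducibles, we see that $v(\Phi)$ depends only on $\varphi_\Phi$, and does so linearly.
For a partition $\nu$, let $v_\nu$ correspond to $\varphi_0\widetilde P_\nu$.
By Lemmas \ref{Cabled}(4) and \ref{Matrix}(2), $v_\nu$ is nonzero, and its $a$th label is
\[
\lambda^{(a)}=\nu+g(n-1,\dots,0)+(r_a,\dots,r_a),\qquad\text{so that}\quad \eta_i(\lambda^{(a)})=y_i(\nu)/Z_a .
\]

Call $\nu$ \emph{deep} if $\nu_n$ and all $\nu_i-\nu_{i+1}$ are sufficiently large for the operators under consideration.
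We let $u^\mu c(y)\in\TT$ act on deep vectors by $v_\nu\mapsto c(y(\nu))v_{\nu+\mu}$.
This is compatible with products.
As $g$, $r$ and $\nu$ vary, the resulting values of $(q,t,Z,y)$ are Zariski dense.
Hence an element of $\TT$ is determined by all of these actions.

\begin{prop}\label{Radial}
Let $f$ be a homogeneous symmetric polynomial in $k$ variables.
Up to units of $\LL$ that do not depend on $(g,r,\nu)$, the invariants
\[
\tr\wedge^k\Lm^{(1)},\qquad
\tr\big(f(\Lm_1,\dots,\Lm_k)\,{\wedge^k}\X^{(1)}\cdots{\wedge^k}\X^{(\ell)}\big),\qquad
\tr\big({\wedge^k}\D^{(\ell)}\cdots{\wedge^k}\D^{(1)}f(\Lm_1,\dots,\Lm_k)\big)
\]
act on deep vectors as $e_k(y)$, $E_k^+[f]$ and $E_k^-[f]$, respectively.
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{Fock}(1) and Drinfeld's trace formula.

For $f=1$, the second element is a unit times $\tr\X^\circ_{\Lambda^k}$, by Lemma \ref{Cabled}(4).
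Lemma \ref{Matrix}(3) gives $\tr(\X^\circ_{\Lambda^k})\,v(\Phi)=v(1_{\Lambda^k}\otimes\Phi)$.
The weighted trace of $1_{\Lambda^k}\otimes\Phi$ is $e_k(x)\varphi_\Phi$.
By \eqref{Pieri}, we obtain $E_k^+[1]$ up to a unit.
By Lemma \ref{Fock}(3) and (4), inserting $f$ multiplies the coefficient of $v_{\nu+\epsilon_I}$ by $f(q^2y_I(\nu)/Z_1)$.
This proves the second claim.

For the third claim, invert the determinants of the $\X^{(a)}$ in $\FF$.
All dominant weights now occur as labels, Lemma \ref{Fock}(4) remains valid, and $\wedge^k\X^{(a)}$ is bijective.
The spaces $\bigoplus_I\FF_{\mu+\epsilon_I,I}$ for different $\mu$ are independent.
So $(\wedge^k\X^{(a)})^{-1}$ sends $\FF_{\lambda,I}$ to vectors with $a$th label $\lambda-\epsilon_I$.
By Lemmas \ref{Cabled}(1) and \ref{Fock}(3),
\[
\wedge^k\D^{(a)}=(\wedge^k\X^{(a)})^{-1}\prod_{i\in I}(\eta_i(\lambda)-1)\quad\text{on }\FF_{\lambda,I}.
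\]
Each arrow changes only its own label.
Hence, up to a unit, the third element is obtained from $\tr\big((\wedge^k\X^\circ)^{-1}\big)$ by multiplying the coefficient of $v_{\nu-\epsilon_I}$ by
\[
f(y_I/Z_1)\prod_{i\in I}\prod_a(y_i/Z_a-1)\doteq f(y_I)\prod_{i\in I}p(y_i).
\]
By Lemma \ref{Matrix}(3) and the second claim, that trace acts as a unit times
$E_n^+[1]^{-1}E_{n-k}^+[1]=\sum_{|I|=k}u^{-\epsilon_I}A_{I^c}$.
\end{proof}

\subsubsection{The radial parts map}
We return to the ring $\LL$.

\begin{prop}\label{Generic}
The module $\AAA^+$ is a quotient algebra of $(\MM^+)^\UU$, and $\Cc$ is a filtered subalgebra of $\TT$ containing the monopole operators.
There is an algebra embedding $\rad:\AAA^+\to\TT_\KK$ such that
\[
\Cc_{\le k}\subset\rad(\AAA^+_{\le k})\subset\KK\Cc_{\le k}\quad\text{for all }k.
\]
\end{prop}

\begin{proof}
The ring $\LL[y]^{\Sigma_k\times\Sigma_{n-k}}$ is generated by the symmetric polynomials in the first $k$ variables and those in all $n$ variables.
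So by Proposition \ref{Radial}, each monopole operator of degree $j$ is realized on deep vectors by an element of $(\MM^+_{\le j})^\UU$.
The same is then true of each $m_{\lambda,f}$.
Choose such a lift $\widetilde m_{\lambda,f}$.

The action of an invariant on $v_\nu$ depends only on its class in $\AAA^+$.
By Lemma \ref{Saturated}, the classes of the $\widetilde m_{\lambda,f}$ are therefore linearly independent.
By Theorem \ref{Flat}(2), those of degree at most $k$ form a $\KK$-basis of $\KK\otimes\AAA^+_{\le k}$.
Define $\rad$ to be the linear map with $\widetilde m_{\lambda,f}\mapsto m_{\lambda,f}$.
It is injective, because $\AAA^+$ is torsion-free.

For $v\in(\MM^+)^\UU$, there is a nonzero $s\in\LL$ such that the class of $sv$ is an $\LL$-combination of the $\widetilde m_{\lambda,f}$.
Then $sv$ acts on deep vectors as $s\,\rad(v)$.
By Zariski density, the composite $(\MM^+)^\UU\to\TT_\KK$ is multiplicative.
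Together with Theorem \ref{Flat}(3), this shows that $\AAA^+$ is a quotient algebra and that $\KK\Cc$ is a filtered algebra containing the monopole operators.
Finally, $\Cc=\KK\Cc\cap\TT$ by Lemma \ref{Saturated}, and $\Cc_{\le k}=\Cc\cap\KK\Cc_{\le k}$.
\end{proof}

\subsection{The isomorphism at all parameters}

\subsubsection{The integral form}
\begin{thm}\label{Integral}
The map $\rad$ is a filtered algebra isomorphism $\AAA^+\to\Cc$.
\end{thm}

\begin{proof}
Proposition \ref{Generic} gives a filtered homomorphism $\iota:\Cc\to\AAA^+$, inverse to $\rad$ on $\Cc$.
In each filtered degree, it is a map between projective $\LL$-modules of rank $h_k$.
Both filtrations are by direct summands.
So it suffices to prove that $\iota_\kk$ is injective for each field $\kk$ as in Proposition \ref{Closed}.

By Lemma \ref{Saturated}, $\Cc_\kk$ is a subalgebra of the domain $\TT_\kk$.
Suppose that $\iota_\kk$ kills a nonzero element $z\in(\Cc_{\le r})_\kk$.
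It then kills the subspace $(\Cc_{\le k-r})_\kk\,z$, which has dimension $h_{k-r}$.
Hence
\[
\dim\iota_\kk\big((\Cc_{\le k})_\kk\big)\le h_k-h_{k-r}=O(k^{2n-1}).
\]

On the other hand, Proposition \ref{Radial} shows that $\tr\wedge^j\X^\circ$ lies in $\iota(\Cc_{\le j\ell})$, and that $\tr\wedge^j\Lm^{(1)}$ lies in $\iota(\Cc_{\le2j})$.
So the elements $z_1,\dots,z_{2n}$ of Proposition \ref{Closed}(2) are symbols of invariants whose classes lie in the image of $\iota_\kk$, in the same filtered degrees.
Their monomials are linearly independent in $\oN_\kk=\gr\NN_\kk$.
Thus the dimension above is at least a positive multiple of $k^{2n}$ for large $k$.
This is a contradiction.
\end{proof}

\subsubsection{Proof of the Main Theorem}
By Lemma \ref{Local}, the module $\MM^\star_\kk/\MM^\star_\kk(\Y-\mathsf c\Lm)$ is the direct limit of copies of $\NN_\kk$ under left multiplication by $\omega$.
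Taking invariants commutes with direct limits.
So Theorem \ref{Flat} gives
\[
\AAA_\kk=(\AAA^+\otimes\kk)[\omega^{-1}].
\]
This is an identification of algebras, since both products are induced by multiplying invariant representatives.

By Lemma \ref{Fock}(3) with $k=n$, we have $\rad(\det\Lm^{(a)})\doteq\mathbf y$.
By \eqref{LY}, the classes of $\det\Y^{(a)}$ and $\det\Lm^{(a)}$ in $\NN$ agree up to a unit.
Hence $\rad(\omega)\doteq\mathbf y^{2\ell}$.
Theorem \ref{Integral} and Proposition \ref{Spherical} now give
\[
\AAA_\kk\cong\Cc_\kk[\mathbf y^{-1}]\cong\SHH_\kk .
\]
Each of these identifications is the base change of the one over $\LL$.\qed

\subsubsection{Consequences}
\begin{cor}
\begin{enumerate}
\item For every $\kk$, the algebra $\AAA_\kk=\AAA_\LL\otimes\kk$ is flat over $\kk$. It is a domain if $\kk$ is. The module $\MM^\star_\kk/\MM^\star_\kk(\Y-\mathsf c\Lm)$ has no higher $\UU$-cohomology.
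\item Let $\kk$ be an algebraically closed field, let $q=1$, and let $\mathsf c_1,\dots,\mathsf c_\ell\in\kk^\times$ be arbitrary. Consider the scheme of numerical matrices defined by
\[
(1+D^{(a-1)}X^{(a-1)})(1+\delta_{a,1}\,dx)=\mathsf c_a(1+X^{(a)}D^{(a)}),
\]
with all factors invertible. Its affine quotient by $GL_n^\ell$ is reduced and irreducible, and it is the spectrum of the spherical cyclotomic DAHA.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $\AAA_\kk$ is a direct limit of copies of the free module $\Cc_\kk$, and it embeds in $\TT_\kk$.
The vanishing follows from Theorem \ref{Flat}(1) by passing to the direct limit.
At $q=1$, the algebra $\MM_\kk$ is commutative and $\UU$-invariants are $GL_n^\ell$-invariants.
So $\AAA_\kk$ is the coordinate ring of the quotient in (2).
\end{proof}

\end{document}
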